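\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[noadjust]{cite}
\usepackage{enumitem}
\usepackage{lmodern}
\usepackage[margin=1.115in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\ch}{ch}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{subproof}{\begin{proof}[Subproof.]}{\end{proof}}

\setlist[enumerate]{label=\rm(\roman*)}

\begin{document}

\title[From maximum degree to maximum local edge-connectivity]{Transferring colouring theorems from maximum degree to maximum local edge-connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{maximum local edge-connectivity} $\lambda(G)$ of a graph $G$ is the largest number of edge-disjoint paths that join two of its vertices.
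It is at most the maximum degree, and can be arbitrarily smaller.
Stiebitz and Toft (2018) extended Brooks' Theorem to this parameter, and Bastida and Brettell (2026) did so for choosability.
We show that every bound on the chromatic number in terms of the maximum degree, in any class closed under subgraphs, extends with a small additive loss.
Specifically, a graph $G$ with $\lambda(G)=d$ has a subgraph with maximum degree at most $d$ and chromatic number at least $\chi(G)-\log_2(d+1)-1$, and a loss of order $\log d$ is unavoidable.
When $\chi(G)\ge (d+5)/2$ the loss is at most one colour, and for choosability it is less than $2\sqrt d+1$.
We deduce versions for $\lambda$ of the Borodin--Kostochka, Molloy--Reed and Johansson--Molloy theorems; in particular, $\chi\le\max\{\lambda-1,\omega+1\}$ whenever $\lambda\ge10$.
In contrast, we show that $k$-colourability is NP-complete when $\lambda\le k+1$, and that for local vertex-connectivity the loss can be linear.
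\end{abstract}

\maketitle

\section{Introduction}

Many of the central results on graph colouring bound the chromatic number $\chi$, or the choice number $\ch$, in terms of the maximum degree $\Delta$.\footnote{We write $\omega$ for the clique number. Other terminology is given in Section~\ref{prelims}.}
The first of these is Brooks' Theorem~\cite{Brooks}, which determines the graphs with $\chi=\Delta+1$.
Borodin and Kostochka~\cite{BK} conjectured that $\chi\le\max\{\Delta-1,\omega\}$ when $\Delta\ge9$.
This was proved by Reed~\cite{Reed99} for large $\Delta$, and very recently in full by Wang~\cite{Wang} and by Rabern and Vlessis~\cite{RV}.
Molloy and Reed~\cite{MR} showed that, for large $\Delta$, the chromatic number is determined by the closed neighbourhoods as long as it is above roughly $\Delta-\sqrt\Delta$.
At the other extreme, Molloy~\cite{Molloy}, sharpening a theorem of Johansson, proved that triangle-free graphs satisfy $\ch\le(1+o(1))\Delta/\ln\Delta$.

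Let $\lambda(G)$ denote the \emph{maximum local edge-connectivity} of a graph $G$; that is, the least $d\ge0$ such that no two distinct vertices of $G$ are joined by $d+1$ edge-disjoint paths.
Then $\lambda(G)\le\Delta(G)$, but a graph with small $\lambda$ can have any number of vertices of arbitrarily large degree.
Even so, the greedy bound survives: it follows from work of Dirac~\cite{Dirac} that $\chi(G)\le\lambda(G)+1$.
Brooks' Theorem survives too.
Let $\mathcal H_k$ be the class of graphs built by Haj\'os joins from odd wheels when $k=3$, and from copies of $K_{k+1}$ when $k\ge4$.

\begin{theorem}[Stiebitz and Toft~\cite{ST}; Bastida and Brettell~\cite{BB}]
\label{known}
Let $G$ be a $2$-connected graph with $\lambda(G)=k\ge3$.
If $G\in\mathcal H_k$, then $G$ is not $k$-colourable.
Otherwise, $G$ is $k$-colourable and, moreover, $k$-choosable.
\end{theorem}

In this paper, we ask how much of the rest of the theory survives.
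There is reason to be cautious.
The greedy bound also holds for degeneracy, yet there are triangle-free $d$-degenerate graphs with chromatic number $d+1$ (see \cite{KN}).
Moreover, several of the theorems above are proved with the Lov\'asz Local Lemma, in a way that needs all degrees to be bounded.
Rather than adapt these proofs one at a time, we show that nearly all of the chromatic number of $G$ is carried by a subgraph to which they already apply.

\begin{theorem}
\label{mainthm}
Let $G$ be a graph with $\lambda(G)\le d$, for an integer $d$.
\begin{enumerate}
\item There is a subgraph $H$ of $G$ with $\Delta(H)\le d$ and $\chi(H)\ge\chi(G)-\log_2(d+1)-1$.
\item If $\chi(G)\ge(d+5)/2$, then there is a subgraph $H$ of $G$ with $\Delta(H)\le d$ and $\chi(H)\ge\chi(G)-1$.
\end{enumerate}
\end{theorem}

The loss of one colour in (ii) is necessary.
The Haj\'os join of two copies of $K_{d+1}$ has $\lambda=d$, chromatic number $d+1$, and a vertex of degree $2d-2$, while its proper subgraphs are $d$-colourable.
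One might expect a bounded loss to suffice in (i) as well.
In fact, the logarithm is the right order of magnitude.

\begin{theorem}
\label{lowerthm}
There is a constant $\gamma>0$, and there are graphs $G$ with $\lambda(G)$ arbitrarily large, such that every subgraph $H$ of $G$ with $\Delta(H)\le\lambda(G)$ satisfies $\chi(H)\le\chi(G)-\gamma\log_2\lambda(G)$.
\end{theorem}

With different error terms, we can insist that the subgraph is induced, and we can handle choosability.
Note that the loss in (i) below is bounded whenever $\chi$ is linear in $\lambda$.

\begin{theorem}
\label{inducedthm}
Let $G$ be a graph with $\lambda(G)\le d$, for an integer $d$.
\begin{enumerate}
\item If $\chi(G)=k+1\ge2$, then $G$ has an induced subgraph $H$ with $\Delta(H)\le d$ and $\chi(H)>k-8d/k$.
\item There is an induced subgraph $H$ of $G$ with $\Delta(H)\le d$ and $\ch(H)>\ch(G)-2\sqrt d-1$.
\end{enumerate}
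\end{theorem}

These theorems treat a bound in terms of $\Delta$ as a black box, so they apply equally to bounds that are still conjectural.
Recall that Reed~\cite{Reed98} conjectured that every graph satisfies $\chi\le\lceil(\Delta+1+\omega)/2\rceil$.

\begin{corollary}
\label{applications}
Let $G$ be a graph with $\lambda(G)=d$.
\begin{enumerate}
\item If $d$ is sufficiently large and $\chi(G)\ge d-\sqrt d+6$, then $G$ has a subgraph on at most $d+1$ vertices with chromatic number at least $\chi(G)-1$.
\item If Reed's conjecture is true, then $\chi(G)\le\lceil(d+1+\omega(G))/2\rceil+1$.
\item If $G$ is triangle-free, then $\ch(G)\le(1+o(1))d/\ln d$ as $d\to\infty$.
\end{enumerate}
\end{corollary}

In the same way as in (iii), the recent bound $\ch=O_r(\Delta/\log\Delta)$ for $K_r$-free graphs~\cite{OpenAI} carries over to $\lambda$.
Near the top of the range, our method gives an exact result, which is the step after Theorem~\ref{known}.

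\begin{theorem}
\label{bkthm}
If $G$ is a graph with $\lambda(G)\ge10$, then $\chi(G)\le\max\{\lambda(G)-1,\ \omega(G)+1\}$.
\end{theorem}

The Haj\'os join above shows that $\omega+1$ cannot be replaced by $\omega$.
Nor can $10$ be replaced by $9$.
To see this, replace each vertex of a $5$-cycle by a triangle, join consecutive triangles completely, and add a dominating vertex.
The resulting graph has $\lambda=\chi=9$ and $\omega=7$.

Theorem~\ref{known} yields a polynomial-time algorithm for $k$-colourability when $\lambda\le k$.
By Corollary~\ref{applications}(i), for fixed large $d$, a chromatic number of at least $d-\sqrt d+6$ can be found to within one in polynomial time.
This last unit of uncertainty is genuine, and it appears as soon as $\lambda$ exceeds the number of colours.

\begin{theorem}
\label{hardthm}
For each $k\ge3$, it is NP-complete to decide whether a graph $G$ with $\lambda(G)\le k+1$ is $k$-colourable.
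\end{theorem}

So, unless $\mathrm P=\mathrm{NP}$, the graphs with $\chi=\lambda$ have no efficiently checkable description like that in Theorem~\ref{known}.

We leave two gaps.
We do not know whether the loss in Theorem~\ref{inducedthm}(ii) can be reduced to $O(\log d)$ for subgraphs that need not be induced.
We also do not know whether the loss in Theorem~\ref{mainthm} is always $O(\log(2+d/\chi(G)))$, which would interpolate between its two parts.

\subsection{Our strategy}

A rooted Gomory--Hu tree arranges the vertices of $G$ so that at most $d$ edges leave the set of descendants of any vertex.
Thus a vertex $v$ has large degree only if it has many neighbours among its descendants, and we must choose which of these edges to discard.
We let $v$ keep its edges into a subtree if that subtree sends at least as many edges past $v$, which bounds the degree of $v$ by $d$.
Now consider the ancestors that discard edges into a fixed subtree.
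Each sends it more edges than all the higher ones put together, so there are only logarithmically many of them.
One extra colour for each is enough to repair a colouring of what remains.
This gives Theorem~\ref{mainthm}(i); see Section~\ref{logsec}.
In Section~\ref{lowersec}, we prove Theorem~\ref{lowerthm} by building a graph with this geometric growth, in which a constant proportion of the extra colours are really needed.

For the other results, we use a set of vertices that contains just one vertex of degree more than $d$, and is left by at most $d$ edges.
When the number of colours is a little more than $d/2$, the rest of the graph can be simulated by adding edges at a single vertex (Lemma~\ref{reduction}).
This leads to Theorems~\ref{mainthm}(ii) and~\ref{bkthm} in Section~\ref{onesec}.
Theorem~\ref{inducedthm} and Corollary~\ref{applications} are proved in Section~\ref{inducedsec}, and Theorem~\ref{hardthm} in Section~\ref{hardsec}.

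\subsection{Related parameters, and previous work}

Aboulker et al.~\cite{ABHMT} began the study of Brooks-type theorems for $\lambda$.
They proved the colouring part of Theorem~\ref{known} for $k=3$, and for $k$-connected graphs.
The idea of cutting off a single vertex of high degree is theirs; our Lemma~\ref{leaflemma} is a version that needs no connectivity assumption.
Permuting colours across a small edge cut is a classical technique of Dirac, Gallai and Toft (see \cite[Section~2]{ST}).
The theorem of Stiebitz and Toft has analogues for hypergraphs~\cite{SST} and digraphs~\cite{AAC}.
All of these Brooks-type theorems concern the case where the number of colours equals $\lambda$.

Trees of small edge cuts have been used before for improper colourings.
Van den Heuvel and Wood~\cite{HW} used Gomory--Hu trees to find $2$-colourings with bounded defect.
Liu~\cite{Liu} reduced clustered colouring to the torsos of a tree-cut decomposition.
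Our use of an extra colour to repair conflicts with a given vertex is in the spirit of Albertson's work on precolouring extension~\cite{Albertson}.

Finally, let $\kappa(G)$ denote the \emph{maximum local connectivity} of $G$, defined like $\lambda(G)$ but with internally disjoint paths.
A theorem of Mader~\cite{Mader} gives $\chi\le\kappa+1$, so it is natural to ask whether Theorem~\ref{mainthm} holds for $\kappa$.
We show in Appendix~\ref{kappasec} that it does not, even if a loss of $o(\kappa)$ is allowed.

\section{Preliminaries}
\label{prelims}

Graphs are finite and simple, and colourings are proper.
A $k$-colouring has $k$ colour classes, some of which may be empty.
A graph is \emph{$k$-choosable} if it can be coloured from any assignment of lists of size $k$ to its vertices, and $\ch(G)$ is the least $k$ for which $G$ is $k$-choosable.
The \emph{Haj\'os join} of two disjoint graphs, on edges $u_1v_1$ and $u_2v_2$, is formed by deleting these edges, identifying $v_1$ with $v_2$, and adding the edge $u_1u_2$.
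We let $[t]=\{1,\dots,t\}$.

For $X\subseteq V(G)$, we write $\partial(X)$ for the set of edges with exactly one end in $X$.
For disjoint sets $X$ and $Y$, we write $e(X,Y)$ for the number of edges of $G$ between them, and we abbreviate $e(\{v\},Y)$ to $e(v,Y)$.
Note that $\lambda(G)\le d$ if every two vertices are separated by a set $X$ with $|\partial(X)|\le d$.
In particular, this holds when at most one vertex has degree more than $d$.

\subsection{Trees of edge cuts}

For a vertex $v$ of a rooted tree, let $D(v)$ consist of $v$ and its descendants.
Gomory and Hu~\cite{GH} proved that, for every graph $G$, there is a tree $T$ on $V(G)$ such that, for each edge $uv$ of $T$, the two components of $T\setminus uv$ define a minimum edge cut of $G$ separating $u$ from $v$.
Choosing any root, and applying Menger's Theorem, we obtain the following.

\begin{lemma}
\label{ghlemma}
If $\lambda(G)\le d$, then there is a rooted tree on $V(G)$ such that $|\partial(D(v))|\le d$ for every $v\in V(G)$.
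\end{lemma}

\begin{lemma}
\label{leaflemma}
If $\lambda(G)\le d<\Delta(G)$, then there is a set $X\subseteq V(G)$, containing exactly one vertex $v$ of degree more than $d$, such that
\begin{enumerate}
\item $|\partial(X)|\le d$,
\item each vertex of $X\setminus\{v\}$ has at most $d/2$ neighbours outside $X$, and
\item some vertex of $X\setminus\{v\}$ has no neighbours outside $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the tree of Lemma~\ref{ghlemma}, let $v$ be a vertex of degree more than $d$ in $G$ that is furthest from the root.
Among the sets in which $v$ is the only vertex of degree more than $d$, choose $X$ with $|\partial(X)|$ minimum.
Since $D(v)$ is such a set, (i) holds.
Removing a vertex that violates (ii) would decrease $|\partial(X)|$, so (ii) holds.
If (iii) fails, then each neighbour of $v$ either lies outside $X$ or has a neighbour outside $X$.
This gives a different edge of $\partial(X)$ for each neighbour of $v$, contradicting (i).
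\end{proof}

\subsection{Permuting colours}

We use the following standard consequence of Hall's Theorem.

\begin{lemma}
\label{halllemma}
Let $A$ and $B$ be disjoint sets of size $n$, and suppose that at most $2n-3$ pairs in $A\times B$ are forbidden.
If no element is in $n$ forbidden pairs, then some bijection from $A$ to $B$ uses no forbidden pair.
\end{lemma}
\begin{proof}
Otherwise, by Hall's Theorem, there are $A'\subseteq A$ and $B'\subseteq B$ with $|A'|+|B'|=n+1$ such that every pair in $A'\times B'$ is forbidden.
As no element is in $n$ forbidden pairs, $|A'|,|B'|\ge2$.
So $|A'||B'|\ge2n-2$, a contradiction.
\end{proof}

\section{Discarding edges: a logarithmic loss}
\label{logsec}

In this section, we prove Theorem~\ref{mainthm}(i).
Let $G$ be a graph with vertex set $V$ and $\lambda(G)\le d$, and fix a rooted tree as in Lemma~\ref{ghlemma}.

A \emph{branch} of a vertex $v$ is a set of the form $D(w)$ or $\{w\}$, where $w$ is a proper descendant of $v$.
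Any two branches of $v$ are disjoint or nested.
We say that a branch $B$ of $v$ is \emph{cheap for $v$} if
\[
e(v,B)\le e(B,V\setminus D(v)).
\]
We say that $v$ \emph{discards} $u$ if $u$ is both a neighbour of $v$ in $G$ and a descendant of $v$, and no branch that is cheap for $v$ contains $u$.
Let $H$ be obtained from $G$ by deleting the edge $vu$ whenever $v$ discards $u$.

\begin{lemma}
\label{discardlemma}
All of the following hold:
\begin{enumerate}
\item $\Delta(H)\le d$.
\item If $v$ discards $u$, then $N_G(u)\subseteq D(v)$, and no other vertex discards $u$.
\item For each $w\in V$, at most $\log_2(d+1)$ proper ancestors of $w$ discard a vertex of $D(w)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $v\in V$, and let $B_1,\dots,B_m$ be the maximal branches that are cheap for $v$.
These are disjoint subsets of $D(v)\setminus\{v\}$, and every neighbour of $v$ in $H$ lies in one of them or outside $D(v)$.
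Hence
\[
d_H(v)\le e(v,V\setminus D(v))+\sum_{i=1}^m e(v,B_i)
\le e(v,V\setminus D(v))+\sum_{i=1}^m e(B_i,V\setminus D(v))\le|\partial(D(v))|\le d,
\]
which proves (i).

Suppose that $v$ discards $u$.
Then $\{u\}$ is not cheap for $v$, so $u$ has no neighbour outside $D(v)$.
If $v'$ also discards $u$, then $v'\in D(v)$ and $v\in D(v')$, so $v'=v$.
This proves (ii).

Finally, let $v_1,\dots,v_p$ be the proper ancestors of $w$ that discard a vertex of $D(w)$, in order of increasing distance from the root, and let $a_j=e(v_j,D(w))$.
For each $j\in[p]$, the branch $D(w)$ is not cheap for $v_j$, and $v_1,\dots,v_{j-1}$ lie outside $D(v_j)$.
Thus
\[
a_j>e(D(w),V\setminus D(v_j))\ge a_1+\dots+a_{j-1}.
\]
By induction, $a_1+\dots+a_j\ge2^j-1$.
So $2^p-1\le|\partial(D(w))|\le d$, and (iii) follows.
\end{proof}

By (ii), the deleted edges form a forest.
So we have shown, in passing, that every graph $G$ is the union of a forest and a graph with maximum degree at most $\lambda(G)$.

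\begin{proof}[Proof of Theorem~\ref{mainthm}(i)]
Let $\phi$ be a colouring of $H$ with $\chi(H)$ colours, and let $Z$ be a set of $\lfloor\log_2(d+1)\rfloor+1$ new colours.
Working down from the root, and using Lemma~\ref{discardlemma}(iii), choose $\sigma(w)\in Z$ for each $w\in V$ so that $\sigma(w)\ne\sigma(v)$ whenever $v$ is a proper ancestor of $w$ that discards a vertex of $D(w)$.

Now, whenever $v$ discards $u$ and $\phi(u)=\phi(v)$, recolour $u$ with $\sigma(v)$.
This is well defined by Lemma~\ref{discardlemma}(ii).
We claim that the result is a colouring of $G$.
If the ends of an edge of $G$ have the same colour under $\phi$, then one of them is recoloured.
So it suffices to consider an edge $uu'$ of $G$ both of whose ends are recoloured.
Let $v$ and $v'$ be the vertices that discard $u$ and $u'$, respectively.

Suppose that $v=v'$.
Then $\phi(u)=\phi(u')$, so $uu'\notin E(H)$, and one of $u$ and $u'$ discards the other.
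Since $v$ discards both, this contradicts Lemma~\ref{discardlemma}(ii).
So $v\ne v'$.
By Lemma~\ref{discardlemma}(ii) again, both $u$ and $u'$ lie in $D(v)\cap D(v')$.
Hence we may assume that $v$ is a proper ancestor of $v'$.
As $v$ discards the vertex $u$ of $D(v')$, we have $\sigma(v)\ne\sigma(v')$, as required.

Therefore $\chi(G)\le\chi(H)+\log_2(d+1)+1$, and the result follows from Lemma~\ref{discardlemma}(i).
\end{proof}

\section{A matching lower bound}
\label{lowersec}

In this section, we prove Theorem~\ref{lowerthm}.

\subsection{A bipartite graph on triples}

We require a system of triples in which any small subfamily has an independent transversal, although the whole family is far from having one.
The usual first-moment argument for expanders provides this.
Let $\varepsilon=2^{-370}$.

\begin{lemma}
\label{triplelemma}
For every positive integer $N$, there is a bipartite graph $R_N$, each side of which is partitioned into $N$ triples, such that
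\begin{enumerate}
\item $\Delta(R_N)\le60$,
\item no independent set has at least $N/2$ vertices on each side, and
\item from any family of at most $\varepsilon N$ triples, we can choose one vertex from each triple so that the chosen vertices are independent.
\end{enumerate}
\end{lemma}
\begin{proof}
Take the union of $60$ independent uniformly random perfect matchings between the two sides, so (i) holds.
Given a set of at least $N/2$ vertices on each side, the probability that no edge joins the two sets is at most $(5/6)^{30N}\le e^{-5N}$.
So (ii) fails with probability at most $2^{6N}e^{-5N}<1/2$.

Now fix a family of $s\le\varepsilon N$ triples, with union $U$.
There are at most $180s$ pairs consisting of a matching and a vertex of $U$ on the first side.
For any $m$ of these pairs, the probability that each vertex is sent into $U$ by its matching is at most $(s/N)^m$.
Hence the probability that, for some $s\le\varepsilon N$, some non-empty family of $s$ triples spans at least $3s/2$ edges is at most
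\[
\sum_{1\le s\le\varepsilon N}\Bigl(\frac{2eN}{s}\Bigr)^s\,2^{180s}\Bigl(\frac sN\Bigr)^{3s/2}
\le\sum_{s\ge1}\bigl(2^{181}e\sqrt\varepsilon\bigr)^s\le\sum_{s\ge1}4^{-s}=\frac13.
\]
So we may assume that this does not occur, and that (ii) holds.
Then every non-empty family of at most $\varepsilon N$ triples has a member that sends at most two edges to the others.
Any choice of vertices from the others extends to this member, so (iii) follows by induction.
\end{proof}

\subsection{The graphs $G_t$}

Fix an integer $c$ with $c-1\ge737/\varepsilon$.
For a positive integer $t$, let $N=225tc^{2t+1}$, and let $T$ be the complete $c$-ary tree whose leaves are at distance $t$ from the root.
We call the non-leaf nodes of $T$ \emph{hubs}.
The hubs are vertices of $G_t$, whereas the leaves of $T$ serve only as indices.

For each leaf $\ell$ and each $i\in[2t]$, let $P(\ell,i)$ be a disjoint union of copies of $K_7$, which we call \emph{cells}.
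One of these cells is the \emph{anchor} of $P(\ell,i)$.
In addition, for each $j\in[t]$, there are $N/c^j$ \emph{left} cells and $N/c^j$ \emph{right} cells, which \emph{belong to} $(v,i)$, where $v$ is the ancestor of $\ell$ at distance $j$.
There are no other cells.
Thus, over all leaves, exactly $N$ left cells and $N$ right cells belong to $(v,i)$, and they are spread equally among the leaves below $v$.

Label the vertices of each cell $0,1,\dots,6$.
The \emph{ports} of a left cell are its vertices labelled $1$, $2$ and $3$, and the ports of a right cell are its vertices labelled $4$, $5$ and $6$.
We obtain $G_t$ from the disjoint union of the hubs and the graphs $P(\ell,i)$ by adding the following edges.
\begin{enumerate}[label=\textbf{(E\arabic*)}]
\item Join two hubs whenever one is an ancestor of the other.\label{E1}
\item For each leaf $\ell$ and all distinct $i,i'\in[2t]$, join $P(\ell,i)$ completely to $P(\ell,i')$.\label{E2}
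\item For all leaves $\ell,\ell'$ and all distinct $i,i'\in[2t]$, join the anchor of $P(\ell,i)$ completely to the anchor of $P(\ell',i')$.\label{E3}
\item For each hub $v$ and each $i\in[2t]$, join $v$ to the four vertices other than ports in each cell that belongs to $(v,i)$.\label{E4}
\item For each hub $v$ and each $i\in[2t]$, place a copy of $R_N$ on the ports of the cells that belong to $(v,i)$, so that the left cells supply the triples on one side, and the right cells supply those on the other.\label{E5}
\end{enumerate}

\begin{proposition}
\label{lowerprop}
The graph $G_t$ satisfies $\lambda(G_t)\le\varepsilon tN$ and $\chi(G_t)>14t+t/16$, but every subgraph of $G_t$ with maximum degree at most $\varepsilon tN$ is $14t$-colourable.
\end{proposition}
\begin{proof}
We prove the three assertions in turn.

\begin{claim}
$\lambda(G_t)\le\varepsilon tN$.
\end{claim}
\begin{subproof}
Let $M=tN/(c-1)$, so that $737M\le\varepsilon tN$.
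Let $W$ consist of the hubs and the vertices of the anchors.
Then $|W|\le15tc^t$, so $|W|^2\le M$.

For a node $x$ of $T$, let $X_x$ consist of the hubs in $D(x)$, together with the vertices of $P(\ell,i)$ for all leaves $\ell\in D(x)$ and all $i\in[2t]$.
Call a cell in $X_x$ \emph{inherited} if it belongs to $(v,i)$ for some proper ancestor $v$ of $x$ and some $i$.
The ancestor at distance $j$ from $x$ accounts for $4tN/c^j$ inherited cells, so there are at most $4M$ in total.
Every edge of $\partial(X_x)$ either has both ends in $W$, or is an edge of type \ref{E4} or \ref{E5} incident with an inherited cell.
A cell is incident with at most $4+180$ edges of these types.
Hence $|\partial(X_x)|\le M+184\cdot4M=737M$.

Any two hubs are separated by $X_x$, where $x$ is one of the two.
A vertex that is not a hub lies in $X_\ell$ for some leaf $\ell$, and all but at most $60$ of its neighbours are in $W$ or in the inherited cells of $X_\ell$.
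So its degree is at most $60+M+28M\le737M$.
The claim follows.
\end{subproof}

\begin{claim}
$\chi(G_t)>14t+t/16$.
\end{claim}
\begin{subproof}
Let $\phi$ be a colouring of $G_t$.
Say that a leaf $\ell$ \emph{absorbs} an ancestor hub $v$ if, for some $i$, the colour $\phi(v)$ appears in every cell of $P(\ell,i)$.
In this case $\phi(v)$ appears in the anchor of $P(\ell,i)$.
So, by \ref{E3}, the index $i$ is the same for all leaves that absorb $v$.
By \ref{E4}, the colour $\phi(v)$ can appear in a cell belonging to $(v,i)$ only at a port.
Thus, if at least half of the leaves below $v$ absorb $v$, then $\phi(v)$ appears at least $N/2$ times on each side of the copy of $R_N$ for $(v,i)$.
This contradicts Lemma~\ref{triplelemma}(ii).

So each hub is absorbed by fewer than half of the leaves below it.
By averaging, there is a leaf $\ell$ that fails to absorb more than $t/2$ of the $t$ hubs above it.
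Let $C$ be the set of colours of the hubs that it fails to absorb.
Then $|C|>t/2$, by \ref{E1}.

For $i\in[2t]$, let $A_i$ be the set of colours on $P(\ell,i)$.
These sets have size at least $7$, and they are disjoint by \ref{E2}.
If $|A_i|=7$, then each colour of $A_i$ appears in every cell of $P(\ell,i)$, so $A_i\cap C=\emptyset$.
If $|A_i|\ge8$, then $|A_i|-7\ge|A_i|/8$.
In either case, $|A_i|\ge7+|A_i\cap C|/8$.
Hence the number of colours used by $\phi$ is at least
\[
\sum_{i=1}^{2t}|A_i|+\Bigl|C\setminus\bigcup_{i=1}^{2t}A_i\Bigr|\ge14t+\frac{|C|}8>14t+\frac t{16}.\qedhere
\]
\end{subproof}

Finally, let $H$ be a subgraph of $G_t$ with $\Delta(H)\le\varepsilon tN$; we may assume that it is spanning.
Say that a cell belonging to $(v,i)$ is \emph{active} if it contains a neighbour of $v$ in $H$.
For each hub $v$, there are fewer than $t$ indices $i$ for which more than $\varepsilon N$ active cells belong to $(v,i)$.
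Also, $v$ has fewer than $t$ proper ancestors.
So, working down from the root, we can choose $i_v\in[2t]$ for each hub $v$ such that at most $\varepsilon N$ active cells belong to $(v,i_v)$, and $i_v\ne i_u$ for each proper ancestor $u$ of $v$.

Give each hub $v$ the colour $(i_v,0)$, and give each vertex of $P(\ell,i)$ with label $a$ the colour $(i,a)$.
Then, for each hub $v$, use Lemma~\ref{triplelemma}(iii) to choose an independent set consisting of one port from each active cell that belongs to $(v,i_v)$.
In each of these cells, exchange the colours of the chosen port and the vertex labelled $0$.

Each cell still has seven colours, and the colours at the ends of an edge of type \ref{E1}, \ref{E2} or \ref{E3} differ in the first coordinate.
In a cell belonging to $(v,i_v)$, the vertex with colour $(i_v,0)$ is a port unless the cell is not active, so it is not adjacent to $v$ in $H$.
For an edge of type \ref{E5}, the second coordinates at its ends lie in $\{0,1,2,3\}$ and $\{0,4,5,6\}$, and they are not both $0$.
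So we have a colouring of $H$ with $14t$ colours.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lowerthm}]
By Proposition~\ref{lowerprop}, every subgraph $H$ of $G_t$ with $\Delta(H)\le\lambda(G_t)$ has $\chi(H)<\chi(G_t)-t/16$.
As $c$ is a constant, $\log_2\lambda(G_t)\le\log_2(tN)=O(t)$.
Since $\lambda(G_t)\ge\chi(G_t)-1\ge14t$, the theorem follows.
\end{proof}

\section{One vertex of high degree: losing a single colour}
\label{onesec}

We now consider graphs whose chromatic number is more than about $\lambda/2$.
The next lemma reduces these to graphs with a single vertex of high degree, while changing the adjacencies of only one vertex.

\begin{lemma}
\label{reduction}
Let $k$ and $d$ be integers with $d\le2k-3$, and let $G$ be a graph with $\lambda(G)\le d$ that is not $k$-colourable.
Then there is a graph $G^+$, with vertices $v$ and $y$ that are not necessarily distinct, such that
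\begin{enumerate}
\item $G^+$ is not $k$-colourable,
\item $G^+-y$ is an induced subgraph of $G$, and
\item every vertex other than $v$ has degree at most $d$ in $G^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that every proper induced subgraph of $G$ is $k$-colourable.
If $\Delta(G)\le d$, then we can take $G^+=G$.
Otherwise, let $X$ and $v$ be as in Lemma~\ref{leaflemma}, and let $S$ be the set of vertices of $X$ with a neighbour outside $X$.
There are three cases.
In each, we obtain $G^+$ from $G[X]$ by making a vertex $y$, which is either new or in $X$, adjacent to some vertices of $S\setminus\{y\}$.
Thus (ii) holds.
Moreover, no vertex other than $y$ has larger degree in $G^+$ than in $G$, so for (iii) we need only consider $y$.
For (i), we show that a $k$-colouring of $G^+$ would give a $k$-colouring of $G$.

First, suppose that $v$ has at least $k$ neighbours outside $X$.
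Let $y=v$, and join $y$ to every other vertex of $S$.
Since $X\ne\{v\}$, there is a $k$-colouring $\psi$ of $G-(X\setminus\{v\})$.
Given a $k$-colouring of $G^+$, assign the colour $\psi(v)$ to the class of $v$, which contains no other vertex of $S$.
It remains to match the other $k-1$ classes with the other $k-1$ colours.
Each edge of $\partial(X)$ that is not incident with $v$ forbids at most one pair, and there are at most $d-k\le k-3$ such edges.
So, by Lemma~\ref{halllemma}, we obtain a $k$-colouring of $G$.

We may now assume, using Lemma~\ref{leaflemma}(ii), that every vertex of $X$ has fewer than $k$ neighbours outside $X$.
Fix a $k$-colouring $\psi$ of $G-X$, and give each edge of $\partial(X)$ the colour of its end outside $X$.
Say that a subset of $X$ \emph{sees} a colour if it is incident with an edge of that colour.
By Lemma~\ref{halllemma}, the colours in a $k$-colouring of $G[X]$ can be permuted so that it extends $\psi$, provided that
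\begin{equation}
\label{star}
\text{no class sees every colour, and no colour is seen by every class.}\tag{$*$}
\end{equation}

Suppose next that some colour does not appear on $\partial(X)$.
Let $y$ be a new vertex, adjacent to every vertex of $S$.
Its degree is $|S|\le d$.
In a $k$-colouring of $G^+$, the class of $y$ contains no vertex of $S$.
So, in the restriction to $G[X]$, some class sees no colours.
As no class sees the missing colour, \eqref{star} holds.

Finally, suppose that every colour appears on $\partial(X)$.
As $d\le2k-3$, no colour appears $k$ or more times, and some colour $\alpha$ appears exactly once.
Let $y$ be the end in $X$ of the edge coloured $\alpha$, and let $b$ be the number of neighbours of $y$ outside $X$, so $1\le b\le k-1$.
There are at least $k-b$ colours that $\{y\}$ does not see.
If each of these appears more than $b$ times, then
\[
|\partial(X)|\ge b+(k-b)(b+1)=k+b(k-b)\ge2k-1,
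\]
a contradiction.
So some colour $\beta$ that $\{y\}$ does not see appears at most $b$ times.
Join $y$ to the end in $X$ of each edge coloured $\beta$.
Then the degree of $y$ in $G^+$ is at most its degree in $G$.
In a $k$-colouring of $G^+$, only the class of $y$ sees $\alpha$, and this class does not see $\beta$.
No colour is seen by all $k$ classes, so \eqref{star} holds once more.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}(ii)]
Let $k=\chi(G)-1$, so $d\le2k-3$, and let $G^+$, $v$ and $y$ be as in Lemma~\ref{reduction}.
If $y=v$, then we can take $H=G^+-y$.
Otherwise, let $H$ be obtained from $G^+-y$ by deleting each edge $vu$ with $u\notin N_{G^+}(y)$.
Then $H$ is a subgraph of $G$, and $\Delta(H)\le d$ because $y$ has at most $d$ neighbours in $G^+$.

Suppose that $H$ has a $(k-1)$-colouring $\phi$.
Let $U$ be the set of neighbours $u$ of $v$ in $G^+-y$ with $\phi(u)=\phi(v)$.
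Then $U$ is independent in $G^+$.
The edges from $v$ to $U$ are not in $H$, so $U$ contains no neighbour of $y$.
Giving $U\cup\{y\}$ a new colour, we obtain a $k$-colouring of $G^+$, a contradiction.
So $\chi(H)\ge k$.
\end{proof}

For Theorem~\ref{bkthm}, we use the Borodin--Kostochka conjecture in the following form.

\begin{theorem}[Wang~\cite{Wang}; Rabern and Vlessis~\cite{RV}]
\label{bkdelta}
Let $k\ge9$.
Every graph with maximum degree at most $k$ and no $K_k$ subgraph is $(k-1)$-colourable.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{bkthm}]
Let $k=\max\{\lambda(G)-1,\omega(G)+1\}$.
Then $k\ge9$, $\lambda(G)\le k+1$, and $G$ contains no $K_k$.
Suppose that $G$ is not $k$-colourable, and apply Lemma~\ref{reduction} with $d=k+1$ to obtain $G^+$, $v$ and $y$.
Every copy of $K_k$ in $G^+$ contains $y$.

We claim that $G^+$ has an independent set that contains $v$ and meets every copy of $K_k$.
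If $v$ is not adjacent to $y$, which includes the case $v=y$, then $\{v,y\}$ is such a set.
So assume that $v$ belongs to the subgraph $J$ induced by the neighbours of $y$.
Now $J$ has at most $k+1$ vertices, and contains no $K_k$.
If it has $k$ vertices, then its complement has an edge.
If it has $k+1$ vertices, then no vertex meets all the edges of its complement, so the complement contains a triangle or two disjoint edges.
In every case, $J$ has a $(k-1)$-colouring.
The class of $v$ in this colouring meets every copy of $K_{k-1}$ in $J$, and hence every copy of $K_k$ in $G^+$.
This proves the claim.

Extend this set to a maximal independent set $I$ of $G^+$.
Each vertex outside $I$ has degree at most $k+1$ in $G^+$, and has a neighbour in $I$.
So $G^+-I$ has maximum degree at most $k$ and contains no $K_k$.
By Theorem~\ref{bkdelta}, it is $(k-1)$-colourable.
Then $G^+$ is $k$-colourable, a contradiction.
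\end{proof}

\section{Proofs of Theorem~\ref{inducedthm} and Corollary~\ref{applications}}
\label{inducedsec}

\begin{proof}[Proof of Theorem~\ref{inducedthm}]
Let $k=\chi(G)-1$ for (i), and let $k=\ch(G)-1$ for (ii).
We may assume that every proper induced subgraph of $G$ is $k$-colourable, or $k$-choosable, respectively.
If $\Delta(G)\le d$, then we take $H=G$.
Otherwise, let $X$ and $v$ be as in Lemma~\ref{leaflemma}.
Define the \emph{weight} of a vertex or subset of $X$ to be the number of edges of $\partial(X)$ incident with it.
In both parts, $H$ will be induced by the vertices of $X\setminus\{v\}$ of small weight.
Then $\Delta(H)\le d$, and $H$ is non-empty by Lemma~\ref{leaflemma}(iii).

For (i), let $B$ be the set of vertices of $X\setminus\{v\}$ with weight more than $k/4$, let $Y=X\setminus(B\cup\{v\})$, and let $H=G[Y]$.
Suppose that $\chi(H)\le k-8d/k$.
In particular, $8d<k^2$.
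Start with the classes of an optimal colouring of $H$.
While some class has weight more than $k/2$, split off from it a minimal subset of weight more than $k/4$; this subset has weight at most $k/2$.
The subsets split off and the vertices of $B$ each have weight more than $k/4$, so there are at most $4d/k$ of them in all.
We obtain a partition of $Y$ into independent sets $Y_1,\dots,Y_n$, with weights $k/2\ge w_1\ge\dots\ge w_n$, such that $|B|+n\le k-4d/k$.

Take a $k$-colouring of $G-Y$.
We colour $Y_1,\dots,Y_n$ in turn, each with a single colour.
Let $i\in[n]$ and $j=|B|+i$.
The colour of $Y_i$ need only avoid the colours on $\{v\}\cup B\cup Y_1\cup\dots\cup Y_{i-1}$ and on the neighbours of $Y_i$ outside $X$.
There are at most $j+w_i$ of these.
If $j<k/2$, then $j+w_i<k$.
Suppose that $j\ge k/2$.
The vertices of $B$ and the sets $Y_1,\dots,Y_i$ each have weight at least $\min\{w_i,k/4\}$, so
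\[
\min\{w_i,k/4\}\le d/j\le2d/k<k/4.
\]
Hence $w_i\le2d/k$, and again $j+w_i<k$.
So $G$ is $k$-colourable, a contradiction.

For (ii), let $a=\lceil\sqrt d\,\rceil$, let $Y$ be the set of vertices of $X\setminus\{v\}$ with weight less than $a$, and let $H=G[Y]$.
Then $|X\setminus Y|\le1+d/a$.
So each vertex of $Y$ has at most $s=\lfloor a+d/a\rfloor$ neighbours outside $Y$, where
\[
s\le2\sqrt d+(a-\sqrt d)^2/a<2\sqrt d+1.
\]
Take lists of size $k$ from which $G$ cannot be coloured, and colour $G-Y$ from these lists.
Each vertex of $Y$ has at least $k-s$ colours left, but the colouring does not extend to $G$.
Hence $\ch(H)\ge k-s+1=\ch(G)-s$, as required.
\end{proof}

We require the following form of the theorem of Molloy and Reed.
(Their result holds for $q\ge\Delta+1-k_\Delta$, where $k_\Delta$ is the largest integer with $(k_\Delta+1)(k_\Delta+2)\le\Delta$, and so $k_\Delta>\sqrt\Delta-3$.)

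\begin{theorem}[Molloy and Reed~{\cite[Theorem~5]{MR}}]
\label{mrthm}
Let $\Delta$ be sufficiently large, and let $q\ge\Delta-\sqrt\Delta+4$ be an integer.
If a graph with maximum degree at most $\Delta$ is not $q$-colourable, then the closed neighbourhood of some vertex induces a subgraph that is not $q$-colourable.
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{applications}]
For (i), apply Theorem~\ref{mrthm}, with $\Delta=d$ and $q=\chi(G)-2$, to the subgraph given by Theorem~\ref{mainthm}(ii).
A counterexample to (ii) has $\chi(G)\ge(d+5)/2$, and then the subgraph given by Theorem~\ref{mainthm}(ii) is a counterexample to Reed's conjecture.
For (iii), apply Molloy's theorem~\cite{Molloy} to the subgraph given by Theorem~\ref{inducedthm}(ii), noting that $\sqrt d=o(d/\ln d)$.
\end{proof}

\section{Proof of Theorem~\ref{hardthm}}
\label{hardsec}

Tovey~\cite{Tovey} showed that \textsc{Satisfiability} is NP-complete for instances in which each clause has two or three variables, and each variable occurs at most three times.
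We adapt the textbook reduction from this problem to \textsc{Independent Set}, using one vertex of high degree to single out a colour.

\begin{proof}[Proof of Theorem~\ref{hardthm}]
The problem is in NP.
For $k\in\{3,4\}$, it is NP-complete even for graphs with maximum degree at most $k+1$~\cite{EHK}.
So let $k\ge5$, and take an instance of \textsc{Satisfiability} as above.

For each clause, take a copy of $K_k$, and label a different vertex of it with each literal of the clause.
Join two labelled vertices whenever their literals are complementary.
Then add a vertex $h$ adjacent to every unlabelled vertex, and call the resulting graph $G$.
Every vertex other than $h$ has degree at most $k+1$, so $\lambda(G)\le k+1$.

Suppose that $G$ has a $k$-colouring.
The colour of $h$ appears in the clique of each clause, necessarily on a labelled vertex.
No two of the corresponding literals are complementary, so the instance is satisfiable.

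Conversely, given a satisfying assignment, choose a true literal from each clause, and give one colour to $h$ and the corresponding vertices.
The remaining labelled vertices induce a graph with maximum degree at most $3$, so they can be coloured with the other $k-1\ge4$ colours.
An unlabelled vertex has no neighbour outside its clique except $h$, so we can complete the colouring on each clique separately.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAC} P.~Aboulker, G.~Aubian, and P.~Charbit. Digraph colouring and arc-connectivity. arXiv:2304.04690, 2023.

\bibitem{ABHMT} P.~Aboulker, N.~Brettell, F.~Havet, D.~Marx, and N.~Trotignon. Coloring graphs with constraints on connectivity. \emph{J. Graph Theory}, 85:814--838, 2017.

\bibitem{Albertson} M.~O. Albertson. You can't paint yourself into a corner. \emph{J. Combin. Theory Ser. B}, 73:189--194, 1998.

\bibitem{BB} S.~Bastida and N.~Brettell. A Brooks-type theorem for the $k$-choosability of graphs with maximum local edge-connectivity $k$. arXiv:2603.17113, 2026.

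\bibitem{BK} O.~V. Borodin and A.~V. Kostochka. On an upper bound of a graph's chromatic number, depending on the graph's degree and density. \emph{J. Combin. Theory Ser. B}, 23:247--250, 1977.

\bibitem{Brooks} R.~L. Brooks. On colouring the nodes of a network. \emph{Proc. Cambridge Philos. Soc.}, 37:194--197, 1941.

\bibitem{Dirac} G.~A. Dirac. The structure of $k$-chromatic graphs. \emph{Fund. Math.}, 40:42--55, 1953.

\bibitem{EHK} T.~Emden-Weinert, S.~Hougardy, and B.~Kreuter. Uniquely colourable graphs and the hardness of colouring graphs of large girth. \emph{Combin. Probab. Comput.}, 7:375--386, 1998.

\bibitem{GH} R.~E. Gomory and T.~C. Hu. Multi-terminal network flows. \emph{J. Soc. Indust. Appl. Math.}, 9:551--570, 1961.

\bibitem{HW} J.~van den Heuvel and D.~R. Wood. Improper colourings inspired by Hadwiger's conjecture. \emph{J. London Math. Soc.}, 98:129--148, 2018.

\bibitem{KN} A.~V. Kostochka and J.~Ne\v set\v ril. Properties of Descartes' construction of triangle-free graphs with high chromatic number. \emph{Combin. Probab. Comput.}, 8:467--472, 1999.

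\bibitem{Liu} C.-H. Liu. Immersion and clustered coloring. arXiv:2007.00259, 2020.

\bibitem{Mader} W.~Mader. Grad und lokaler Zusammenhang in endlichen Graphen. \emph{Math. Ann.}, 205:9--11, 1973.

\bibitem{Molloy} M.~Molloy. The list chromatic number of graphs with small clique number. \emph{J. Combin. Theory Ser. B}, 134:264--284, 2019.

\bibitem{MR} M.~Molloy and B.~Reed. Colouring graphs when the number of colours is almost the maximum degree. \emph{J. Combin. Theory Ser. B}, 109:134--195, 2014.

\bibitem{OpenAI} OpenAI. Correspondence coloring graphs with a forbidden clique. Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem{RV} B.~Rabern and C.~Vlessis. A partition proof of the Borodin--Kostochka conjecture. arXiv:2612.39535, 2026.

\bibitem{Reed98} B.~Reed. $\omega$, $\Delta$, and $\chi$. \emph{J. Graph Theory}, 27:177--212, 1998.

\bibitem{Reed99} B.~Reed. A strengthening of Brooks' theorem. \emph{J. Combin. Theory Ser. B}, 76:136--149, 1999.

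\bibitem{SST} T.~Schweser, M.~Stiebitz, and B.~Toft. Coloring hypergraphs of low connectivity. arXiv:1806.08567, 2018.

\bibitem{ST} M.~Stiebitz and B.~Toft. A Brooks type theorem for the maximum local edge connectivity. \emph{Electron. J. Combin.}, 25(1):P1.50, 2018.

\bibitem{Tovey} C.~A. Tovey. A simplified NP-complete satisfiability problem. \emph{Discrete Appl. Math.}, 8:85--89, 1984.

\bibitem{Wang} H.~Wang. A proof of the Borodin--Kostochka conjecture. arXiv:2612.33470, 2026.

\end{thebibliography}

\appendix

\section{A linear loss for maximum local connectivity}
\label{kappasec}

Here we show that Theorem~\ref{mainthm} is specific to edge-connectivity.
When $m=1$, the graph in the following proof is the Haj\'os join of two copies of $K_8$.

\begin{proposition}
For each positive integer $m$, there is a graph $G$ with $\kappa(G)\le10m$ and $\chi(G)\ge7m+m/2$, in which every subgraph with maximum degree at most $10m$ is $7m$-colourable.
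\end{proposition}
\begin{proof}
Take disjoint cliques $B_1,\dots,B_m,C_1,\dots,C_m$, each of size $7m$.
Choose distinct vertices $b_{ij}\in B_i$ and $c_{ij}\in C_j$ for all $i,j\in[m]$, and call these vertices \emph{marked}.
For all $i,j\in[m]$, add the edge $b_{ij}c_{ij}$, and add a vertex $s_{ij}$ adjacent to every vertex of $(B_i\cup C_j)\setminus\{b_{ij},c_{ij}\}$.
Finally, join two of the vertices $s_{ij}$ whenever they have the same first index or the same second index.
Let $G$ be the resulting graph.

The vertices of the cliques have degree less than $8m$.
So, to bound $\kappa(G)$, it suffices to consider paths from $s_{ij}$ to $s_{i'j'}$ where, by symmetry, $j\ne j'$.
Let $A=C_j\cup\{s_{ij}\}$.
A vertex outside $A$ with a neighbour in $A$ lies in $B_i$, or is one of $s_{ih}$, $s_{hj}$ and $b_{hj}$ for some $h\in[m]$.
So there are at most $10m$ such vertices.
As $s_{i'j'}$ has no neighbour in $C_j$, internally disjoint paths from $s_{ij}$ to $s_{i'j'}$ have distinct first vertices outside $A$.
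Hence $\kappa(G)\le10m$.

In any colouring of $G$, the colour of $s_{ij}$ differs from that of $b_{ij}$ or from that of $c_{ij}$.
So it is missing from $B_i$ or from $C_j$.
There are $m^2$ vertices $s_{ij}$ and $2m$ cliques, so some clique misses the colours of at least $m/2$ of the vertices $s_{ij}$ attached to it.
These vertices are pairwise adjacent, so $\chi(G)\ge7m+m/2$.

Now let $H$ be a spanning subgraph of $G$ with $\Delta(H)\le10m$.
In $H$, each $s_{ij}$ has at most $5m$ neighbours in one of $B_i$ and $C_j$, and hence has at least $m$ unmarked non-neighbours there.
Choose one of these as the first \emph{partner} of $s_{ij}$.
As each clique is attached to only $m$ of the vertices $s_{ij}$, these partners can be chosen to be distinct.
Let the second partner of $s_{ij}$ be whichever of $b_{ij}$ and $c_{ij}$ lies in the other clique.
Give $s_{ij}$ and both of its partners the colour $i+j$ modulo $m$.
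This is a proper partial colouring of $H$, in which exactly one end of each edge $b_{ij}c_{ij}$ is coloured.
The uncoloured vertices induce a disjoint union of cliques of size $6m$ in $G$, so $\chi(H)\le7m$.
\end{proof}

\end{document}
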